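\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{Theorem1}}
\newtheorem*{thmB}{Theorem \ref{Theorem2}}
\newtheorem*{thmC}{Theorem \ref{Theorem3}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\title{Bergman Complexes, Infinite Coxeter Groups, and Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
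\maketitle

\section*{Abstract}
Ardila, Reiner, and Williams described the Bergman complex of a finite
Coxeter group and set the infinite case aside. We determine the Bergman
complex of every irreducible infinite Coxeter group $W$. It is the nested
set complex of the irreducible parabolic subgroups, it is Cohen--Macaulay,
and the $W$-translates of the dual graph associahedron form a basis of its
homology, which is therefore the regular representation of $W$. From this
basis we deduce our main result, a rigidity theorem: in rank at least three,
every isomorphism between the lattices of parabolic subgroups of two such
groups is induced by an isomorphism of Coxeter diagrams followed by a
conjugation. In particular, two Coxeter generating sets of $W$ with the same
parabolic subgroups are conjugate.

\section{Introduction}

The subject of this paper is the Bergman complex of an infinite Coxeter
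group. We show that it shares two basic features with a spherical building:
its homology has a basis of apartments, and it remembers the group from
which it came.

The \emph{Bergman complex} of a matroid is the combinatorial model of a
tropicalized linear space. Ardila and Klivans \cite{AK} showed that it is
subdivided by the order complex of the lattice of flats. An acyclic
orientation singles out a sphere inside it, the \emph{positive Bergman
complex} \cite{AKW}. For the matroid of a Coxeter system $(W,S)$ with diagram
$\Gamma$, Ardila, Reiner, and Williams \cite{ARW} identified this sphere with
the dual of the \emph{graph associahedron} of $\Gamma$ \cite{CD}. When $W$ is
finite, they also proved that the whole Bergman complex is a nested set
complex, covered by the $W$-translates of that sphere. They did not treat the
whole complex for infinite $W$. They pointed out that the sphere forgets the
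labels of $\Gamma$, while the whole complex depends on them.

A \emph{parabolic subgroup} of $W$ is a conjugate of a subgroup $W_J$
generated by a subset $J\subseteq S$. The parabolic subgroups form a lattice
$L(W)$, which is the poset of parabolic flats of \cite{ARW}. We write $\B(W)$
for the Bergman complex built on $L(W)$, and $\B^+_w$ for the translate of the
positive Bergman complex by $w\in W$. Throughout, the rank $n=|S|$ is finite,
and the labels of $\Gamma$ are arbitrary, with $\infty$ allowed. Our first two
results describe $\B(W)$.

\begin{theorem}\label{Theorem1}
If $W$ is irreducible, then the coarse subdivision of $\B(W)$ is the nested
set complex of $W$. Its simplices are the $W$-conjugates of the tubings of
$\Gamma$.
\end{theorem}

\begin{theorem}\label{Theorem2}
The lattice $L(W)$ is homotopy Cohen--Macaulay. If $W$ is irreducible and
infinite, then $\B(W)$ is homotopy equivalent to a wedge of $(n-2)$-spheres,
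and the fundamental classes of the spheres $\B^+_w$, for $w\in W$, form a
basis of $\widetilde H_{n-2}(\B(W);\Z)$.
\end{theorem}

Thus the homology is a free $\Z W$-module of rank one. For finite $W$ it is
much smaller: its rank over $\Z$ is the product of the exponents.

The freeness is the key to our main result, which says that $\B(W)$ recovers
the labels of $\Gamma$ and has only the evident symmetries. An isomorphism of
the lattices below is the same thing as an isomorphism of the finely
subdivided Bergman complexes that preserves the ranks of the vertices.

\begin{theorem}\label{Theorem3}
Let $(W,S)$ and $(W',S')$ be Coxeter systems, with $W$ irreducible of rank at
least $3$. Every isomorphism $L(W)\to L(W')$ is induced by a unique group
isomorphism $\psi:W\to W'$. If $W$ is infinite, then $\psi(S)$ is conjugate to
$S'$, and
\[
\Aut L(W)\cong W\rtimes\Aut(\Gamma).
\]
\end{theorem}

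In particular, two Coxeter generating sets of an irreducible infinite Coxeter
group are conjugate if and only if they have the same parabolic subgroups.
This consequence also holds in rank two; see Proposition~\ref{volume}.

Theorem~\ref{Theorem3} is related to the \emph{isomorphism problem for Coxeter
groups}. Coxeter generating sets need not be conjugate, or even have the same
diagram \cite{BMMN}. The rigidity theorems of Charney and Davis \cite{ChD},
Caprace and M\"uhlherr \cite{CM}, and Caprace and Przytycki \cite{CP} begin
with an isomorphism of groups and impose conditions on the diagram.
Theorem~\ref{Theorem3} begins with an isomorphism of posets and applies to
every connected diagram of infinite type and rank at least three. For finite
$W$, the automorphisms of $L(W)$ were computed by Dutour Sikiri\'c, Felikson,
and Tumarkin \cite{DFT}.

The first two theorems are proved with familiar tools.
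Theorem~\ref{Theorem1} extends the forest construction of \cite{ARW,FS}.
Theorem~\ref{Theorem2} is an analogue of the Solomon--Tits theorem
\cite{Solomon}, and of the basis of bounded regions found by Bj\"orner and
Wachs \cite{BW}. The idea of identifying the homology of a poset of subspaces
with a group of polytopes comes from the theory of scissors congruence
\cite{Dupont,KLMMS}. Wedge-of-spheres theorems for related complexes appear in
\cite{DH,DJV}. The new step is to use the homology to prove rigidity. Counting
chambers gives a volume functional on it, and this functional forces an
isomorphism to carry chambers to chambers.

\section{Parabolic flats and the Tits cone}\label{Tits}

This section fixes notation and collects four lemmas on the Tits cone. Our
references are \cite[Chapter 5]{Humphreys} and \cite[Section 2.6]{AB}.

Let $V$ be the geometric representation of $W$, with simple roots $\alpha_s$
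and positive roots $\Phi^+$. Positive roots correspond bijectively to
reflections, and the hyperplane of $V^*$ fixed by a reflection is its
\emph{mirror}. For $J\subseteq S$, let $R_J$ be the set of $x\in V^*$ with
$x(\alpha_s)=0$ for $s\in J$ and $x(\alpha_s)>0$ for $s\notin J$. Let $R$ be
the closure of $R_\emptyset$. We call the sets $wR$ \emph{chambers} and the
sets $wR_J$ \emph{faces}. The \emph{Tits cone} $T$ is the union of the
chambers. We will use the following standard facts.
\begin{enumerate}
\item[(T1)] The cone $T$ is convex, and the faces partition it. The closure of
$wR_J$ is the union of the faces $wR_K$ with $K\supseteq J$. Each root has
constant sign on each face. Every point of $wR_J$ has stabilizer
$wW_Jw^{-1}$.
\item[(T2)] A point $x$ lies in $T$ if and only if the set
$\nu(x)=\{\beta\in\Phi^+: x(\beta)<0\}$ is finite. In that case $x\in wR$ for
some $w$ of length at most $|\nu(x)|$.
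\end{enumerate}

\begin{definition}
Let $P=wW_Jw^{-1}$. Its \emph{flat} $\Phi^+_P$ is the set of positive roots
whose reflections lie in $P$. These are the positive roots in the span of
$\{w\alpha_s:s\in J\}$. The \emph{rank} of $P$ is $\rk P=|J|$, the codimension
of its fixed space in $V^*$. The \emph{components} of $P$ are the groups
$wW_Kw^{-1}$, where $K$ runs over the connected components of $J$ in $\Gamma$.
\end{definition}

The components of $P$ correspond to the connected components of the matroid on
$\Phi_P^+$ \cite[Proposition 6.1]{ARW}, so they depend only on $P$. An
intersection of parabolic subgroups is parabolic \cite{Qi}, so $L(W)$ is a
lattice. We identify its atoms with the reflections.

\begin{lemma}\label{finite}
A cone generated by finitely many points of $T$ meets only finitely many
faces.
\end{lemma}

\begin{proof}
If $x$ is a nonnegative combination of $x_1,\ldots,x_k$, then
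$\nu(x)\subseteq\bigcup_i\nu(x_i)$. By (T2), the cone lies in finitely many
chambers.
\end{proof}

\begin{lemma}\label{flags}
Let $P_1<\cdots<P_k$ be parabolic subgroups, and let $\tau$ be a face with
stabilizer $P_k$. There is a chamber $wR\supseteq\tau$ and a chain
$J_1\subset\cdots\subset J_k$ with $P_i=wW_{J_i}w^{-1}$ for all $i$.
\end{lemma}

\begin{proof}
Take $x\in\tau$, and take $y\in T$ with stabilizer $P_{k-1}$. By
Lemma~\ref{finite}, an initial open piece of the segment from $x$ to $y$ lies
in a single face $\sigma$, whose closure then contains $\tau$. The stabilizer
of $\sigma$ contains $P_{k-1}$, which fixes the segment. It also fixes an open
piece of the segment, and hence fixes $y$. So it equals $P_{k-1}$. Now repeat
the argument with $\sigma$ in place of $\tau$, and finally choose a chamber
containing the last face obtained.
\end{proof}

It follows that $L(W)$ is graded by rank. Taking $\tau=R_K$ forces $w\in W_K$,
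so the interval $[1,W_K]$ is the lattice $L(W_K)$ of the Coxeter system
$(W_K,K)$.

\begin{lemma}\label{span}
If $W$ is irreducible and $P\neq W$ is parabolic, then
$\Phi^+\setminus\Phi_P^+$ spans $V$. Consequently, a Coxeter system is
reducible if and only if two proper parabolic subgroups together contain all
of its reflections.
\end{lemma}

\begin{proof}
We may assume that $P=W_J$. Choose $s_0\notin J$, and let $s_0,s_1,\ldots,s_k$
be a shortest path in $\Gamma$ to any given vertex $s_k$. Put
$\beta_j=s_j\cdots s_1\alpha_{s_0}$. By induction on $j$, the root $\beta_j$ is
a combination of $\alpha_{s_0},\ldots,\alpha_{s_j}$ with positive
coefficients. These roots lie outside $\Phi_P^+$, and their span contains
$\alpha_{s_k}$. This proves the first assertion.

Hence, when $W$ is irreducible, no proper parabolic flat contains
$\Phi^+\setminus\Phi^+_P$. When $W=W_J\times W_K$, every reflection lies in one
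of the two factors.
\end{proof}

The next lemma is well known. It is the source of the difference between
finite and infinite groups in all that follows.

\begin{lemma}\label{pointed}
If $W$ is irreducible and infinite, then $T\cap(-T)=\{0\}$. Thus
$T\setminus\{0\}$ is convex.
\end{lemma}

\begin{proof}
Suppose that $x\neq0$ and $\pm x\in T$. We may assume that $x\in R_J$ with
$J\ne S$. The set of roots that are positive on $x$ is
$\Phi^+\setminus\Phi^+_{W_J}=\nu(-x)$, which is finite by (T2). The group $W_J$
permutes this set, which spans $V$ by Lemma~\ref{span}. So $W_J$ is finite.
But then $\Phi^+$ is finite, and so is $W$.
\end{proof}

\section{The Bergman complex of a Coxeter system}\label{Nested}

Here we define $\B(W)$ and prove Theorem~\ref{Theorem1}. We assume that $W$ is
irreducible. Let $e_P$ be the indicator function of $\Phi^+_P$, a function on
$\Phi^+$.

\begin{definition}
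Let $\F$ be a flag $1=P_0<P_1<\cdots<P_k<P_{k+1}=W$ in $L(W)$, with $k\geq1$.
Its \emph{fine cell} consists of the functions $\sum_{i=1}^k t_ie_{P_i}$ with
all $t_i>0$, taken up to positive scaling. Its matroid is
\[
M_\F=\bigoplus_{i=1}^{k+1}\Phi^+_{P_i}\big/\Phi^+_{P_{i-1}} .
\]
A \emph{coarse cell} is the union of all fine cells with a given matroid. The
\emph{Bergman complex} $\B(W)$ is the union of all fine cells.
\end{definition}

The level sets of a function determine its flag and the numbers $t_i$. So the
fine cells realize the order complex of $L(W)\setminus\{1,W\}$, and we give
$\B(W)$ the topology of this simplicial complex. Up to the sign of the
weights, this is the definition proposed in \cite[Section 5]{ARW}. The sphere
$\B^+_w$ is the subcomplex on the vertices $wW_Jw^{-1}$ with
$\emptyset\neq J\ne S$.

\begin{definition}
A set $N$ of irreducible parabolic subgroups, different from $1$ and $W$, is
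\emph{nested} if every nonempty family of pairwise incomparable members of $N$
is the family of components of some parabolic subgroup. The nested sets are
the simplices of the \emph{nested set complex} of $W$.

A \emph{tubing} of $\Gamma$ is a family of nonempty, proper, connected subsets
of $S$, any two of which are either comparable, or disjoint with no edge
between them. We identify it with the nested set formed by the corresponding
subgroups $W_J$.
\end{definition}

\begin{thmA}
If $W$ is irreducible, then the coarse subdivision of $\B(W)$ is the nested
set complex of $W$. Its simplices are the $W$-conjugates of the tubings of
$\Gamma$.
\end{thmA}

\begin{proof}
For a flag $\F$, let $N(\F)$ be the set of all components of $P_1,\ldots,P_k$.
By Lemma~\ref{flags}, it is conjugate to the set of connected components of
the members of a chain $J_1\subset\cdots\subset J_k$. That set is a tubing, so
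$N(\F)$ is nested. Since $e_{P_i}$ is the sum of the functions $e_P$ over the
components $P$ of $P_i$, every point of the fine cell of $\F$ has the form
\begin{equation}\label{simplex}
\w=\sum_{P\in N}t_Pe_P,\qquad t_P>0,
\end{equation}
with $N=N(\F)$.

Conversely, let $N$ be a finite nonempty nested set and let $\w$ be given by
\eqref{simplex}. For $P\in N$, put $h(P)=\sum_{Q\in N,\,Q\geq P}t_Q$. The
members of $N$ whose flats contain a root $\beta$ form a chain. If $P$ is the
smallest of them, then $\w(\beta)=h(P)$. So for $c>0$, the set $\{\w\geq c\}$
is the union of the flats of the maximal members $P$ with $h(P)\geq c$. These
members are the components of a proper parabolic subgroup, and each $P\in N$
is one of them when $c=h(P)$. Hence $\w$ lies in the fine cell of a flag $\F$
with $N(\F)=N$. In particular, $N$ is conjugate to a tubing, and no nested set
has more than $n-1$ members.

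For $G\in N\cup\{W\}$, let $G^-$ be the proper parabolic subgroup of $G$ whose
components are the maximal members of $N$ below $G$. Put
$E_G=\Phi^+_G\setminus\Phi^+_{G^-}$. By Lemma~\ref{span}, the sets $E_G$ and
$\Phi^+_G$ have the same span. Since $\w$ takes the value $h(P)$ on $E_P$, it
determines the coefficients in \eqref{simplex}. Therefore the fine cells with
$N(\F)=N$, which are finite in number, subdivide an open simplex with vertex
set $N$. So $\B(W)$ is a subdivision of the nested set complex.

It remains to see that $M_\F$ and $N=N(\F)$ determine each other. Contraction
commutes with direct sums, so
\[
M_\F=\bigoplus_{G\in N\cup\{W\}}\Phi^+_G\big/\Phi^+_{G^-},
\]
which depends only on $N$. Each summand is connected, because a contraction of
a connected parabolic flat by a parabolic flat is connected
\cite[Proposition 6.1(iv)]{ARW}. Thus the sets $E_G$ are the connected
components of $M_\F$. The span of $E_G$ determines $G$, so $M_\F$ determines
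$N$.
\end{proof}

\section{The homology of the Bergman complex}\label{Homology}

In this section we prove Theorem~\ref{Theorem2} by comparing $\B(W)$ with the
Coxeter complex. We use two facts about a map of posets $f:X\to Y$ that
preserves or reverses order \cite[Section 1]{Quillen}. First, $f$ is a
homotopy equivalence if $f^{-1}(Y_{\geq y})$ is contractible for all $y\in Y$.
Second, if $g$ is a map of the same kind and $g(x)\leq f(x)$ for all $x$, then
$f$ and $g$ are homotopic.

Let $\Sigma$ be the \emph{Coxeter complex}, whose simplices are the nonzero
faces of $T$. For a proper parabolic subgroup $P$, let $\Sigma_P$ be the
subcomplex of faces fixed by $P$. It has dimension $n-1-\rk P$, and its
simplices of that dimension are the faces with stabilizer exactly $P$. Let
$\Sigma_P^{\circ}$ be the subcomplex obtained by deleting those simplices.

\begin{proposition}\label{skeleton}
Let $W$ be irreducible and infinite, and let $P\neq W$ be parabolic.
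\begin{enumerate}
\item[(i)] The complex $\Sigma_P$ is contractible.
\item[(ii)] The map $\stab$, sending a face to its stabilizer, is a homotopy
equivalence from the face poset of $\Sigma^\circ_P$ to the open interval
$(P,W)$ of $L(W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): Let $K$ be a finite nonempty subcomplex of $\Sigma_P$, and let
$C\subseteq T$ be the convex cone generated by its vertices. The group $P$
fixes $C$, so by Lemma~\ref{finite} the nonzero faces meeting $C$ lie in a
finite subcomplex $K'$ of $\Sigma_P$. Realize $K$ and $K'$ by intersecting
their faces with a unit sphere in $V^*$. The inclusion $K\subseteq K'$ then
factors through the intersection of $C$ with the sphere, which is contractible
by Lemma~\ref{pointed}. Hence all homotopy groups of $\Sigma_P$ vanish.

(ii): The map reverses order. For $P<Q<W$, the faces whose stabilizer contains
$Q$ form the complex $\Sigma_Q$, which is contractible by (i).
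\end{proof}

Recall that a bounded graded poset is \emph{homotopy Cohen--Macaulay} if each
open interval $(P,Q)$ is homotopy equivalent to a wedge of spheres of
dimension $\rk Q-\rk P-2$.

\begin{thmB}
The lattice $L(W)$ is homotopy Cohen--Macaulay. If $W$ is irreducible and
infinite, then $\B(W)$ is homotopy equivalent to a wedge of $(n-2)$-spheres,
and the fundamental classes of the spheres $\B^+_w$, for $w\in W$, form a
basis of $\widetilde H_{n-2}(\B(W);\Z)$.
\end{thmB}

\begin{proof}
Suppose first that $W$ is irreducible and infinite, and put $d=n-1-\rk P$. The
complex $\Sigma_P^\circ$ is the $(d-1)$-skeleton of a contractible
$d$-dimensional complex. So it is homotopy equivalent to a wedge of
$(d-1)$-spheres, and the boundaries of the $d$-simplices form a basis of its
reduced homology. Proposition~\ref{skeleton} transfers both statements to
$(P,W)$. When $P=1$, the $d$-simplices are the chambers, and $\stab$ maps the
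face poset of the boundary of $wR$ anti-isomorphically onto the vertex poset
of $\B^+_w$. This proves the second assertion.

Now let $W$ be arbitrary, and let $P<Q$. If $Q_1,\ldots,Q_m$ are the components
of $Q$, then $[P,Q]$ is the product of the intervals $[P\cap Q_i,Q_i]$. We
discard the factors with one element. The proper part of each remaining factor
is a wedge of spheres of the right dimension. For infinite $Q_i$ we have just
proved this. For finite $Q_i$ it holds because $L(Q_i)$ is a geometric lattice
\cite{Bjorner}. Finally, the proper part of a product of two bounded posets is
homeomorphic to the suspension of the join of their proper parts
\cite{Walker}, and this gives the claim for $(P,Q)$.
\end{proof}

\begin{definition}\label{Steinberg}
For $W$ irreducible and infinite, the \emph{Steinberg module} is
$\St(W)=\widetilde H_{n-2}(\B(W);\Z)$. Fix an orientation of $V^*$, and give
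every chamber the induced orientation. Let $z_w\in\St(W)$ be the image under
$\stab$ of the boundary of $wR$; it is a fundamental class of $\B^+_w$. The
\emph{volume} is the homomorphism $\vol:\St(W)\to\Z$ with $\vol(z_w)=1$ for all
$w$.
\end{definition}

An element $u\in W$ has determinant $(-1)^{\ell(u)}$ on $V^*$. Therefore
\begin{equation}\label{sign}
u\cdot z_w=(-1)^{\ell(u)}z_{uw},\qquad
\vol(u\cdot z)=(-1)^{\ell(u)}\vol(z)\quad\text{for all }z\in\St(W).
\end{equation}
In particular, $\St(W)$ is freely generated by $z_1$ as a $\Z W$-module.

\begin{example}
Let $\Gamma$ be a triangle with all labels $\infty$. The Coxeter complex is the
Farey tessellation, and $\B(W)$ is the Farey graph with each edge subdivided
once. The spheres $\B^+_w$ are the hexagons that surround the Farey triangles.
Theorem~\ref{Theorem3} recovers the automorphism group
$\mathrm{PGL}_2(\Z)\cong W\rtimes S_3$ of this graph.
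\end{example}

\section{Isomorphisms of Bergman complexes}\label{Rigidity}

We now turn to Theorem~\ref{Theorem3}. Fix an isomorphism
$\varphi:L(W)\to L(W')$, with $W$ irreducible. It preserves ranks and gives a
bijection between the two sets of reflections. By Lemma~\ref{span}, it takes
irreducible parabolic subgroups to irreducible ones. It also takes finite
parabolic subgroups to finite ones, since these are the ones with finitely
many reflections. Primes will indicate objects attached to $W'$.

\subsection{Chambers and volume}

A priori, $\varphi$ need not take the walls of a chamber to the walls of a
chamber. The following lemma shows that it takes them to the walls of a
simplicial cone, and computes the homology class of that cone.

\begin{lemma}\label{cone}
Let $W$ be infinite and let $w\in W$. The mirrors of the reflections
$\varphi(wsw^{-1})$, for $s\in S$, are the walls of a simplicial cone
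$\Delta\subseteq T'$. This cone is a union of finitely many chambers, and
\[
\varphi_*(z_w)=\pm\sum_{uR'\subseteq\Delta}z'_u .
\]
\end{lemma}

\begin{proof}
Write $P_J=\varphi(wW_Jw^{-1})$. For $s\in S$, choose a nonzero $v_s\in T'$
with stabilizer $P_{S\setminus\{s\}}$, and let $\beta_s$ be a root of the
reflection generating $P_{\{s\}}$. Then $v_s(\beta_t)=0$ for $t\neq s$, while
$v_s(\beta_s)\neq0$. Choose the sign of $\beta_s$ to make this number positive.
The vectors $v_s$ are linearly independent, and they generate the cone
$\Delta$ on which all $\beta_s$ are nonnegative. It lies in $T'$ by convexity.
It is a union of faces by (T1), and there are finitely many of these by
Lemma~\ref{finite}. So $\Delta$ is a finite union of chambers.

The nonzero faces in the boundary of $\Delta$ form an $(n-2)$-sphere
$\partial\Delta$. Its fundamental cycle is the sum of the boundaries of the
chambers in $\Delta$, so $\stab$ sends it to the sum in the statement.

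For a face $\sigma$ of $\partial\Delta$, let $J(\sigma)$ be the set of $s$ such
that $\beta_s$ vanishes on $\sigma$, and put $g(\sigma)=P_{J(\sigma)}$. This
subgroup is the join of the atoms $P_{\{s\}}$ with $s\in J(\sigma)$, so
$g(\sigma)\leq\stab(\sigma)$. Hence $g$ is homotopic to $\stab$ on
$\partial\Delta$. On the other hand, $g$ is a homotopy equivalence onto the
poset $\{P_J:\emptyset\ne J\neq S\}$, because the condition $g(\sigma)\geq P_J$
defines a triangulated simplex. That poset is $\varphi(\B_w^+)$, so $g$ sends
the fundamental class of $\partial\Delta$ to $\pm\varphi_*(z_w)$.
\end{proof}

\begin{proposition}\label{volume}
Let $W$ be irreducible and infinite, of any rank. If a group isomorphism
$\psi:W\to W'$ maps the set of parabolic subgroups of $W$ onto that of $W'$,
then $\psi(S)$ is conjugate to $S'$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the induced isomorphism of lattices. Apply Lemma~\ref{cone}
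with $w=1$, and let $k$ be the number of chambers in $\Delta$. Then
$\vol\varphi_*(z_1)=\pm k$. For every $w\in W$ we have
$\varphi_*(w\cdot z_1)=\psi(w)\cdot\varphi_*(z_1)$, and by \eqref{sign} this
class also has volume $\pm k$.

The classes $w\cdot z_1$ generate $\St(W)$, and $\varphi_*$ is surjective. So
every element of $\St(W')$ has volume divisible by $k$. Since $\vol(z'_1)=1$,
we conclude that $k=1$. Thus $\Delta$ is a single chamber $uR'$, and comparing
walls gives $\psi(S)=uS'u^{-1}$.
\end{proof}

\subsection{Dihedral subgroups}

To apply Proposition~\ref{volume}, we must first build a group isomorphism out
of $\varphi$. We do this one dihedral subgroup at a time.

Let $D$ be a parabolic subgroup of rank two with $m\geq3$ reflections. Call two
of them \emph{adjacent} if their mirrors bound a sector that is not cut by any
other mirror of $D$. The adjacency graph is an $m$-cycle, or a bi-infinite path
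if $m=\infty$. Conjugation by a reflection $s\in D$ acts on this graph as its
unique nontrivial automorphism fixing $s$. Therefore, if $\varphi$ takes
adjacent reflections of $D$ to adjacent reflections of $\varphi(D)$, then
\begin{equation}\label{conj}
\varphi(sts)=\varphi(s)\,\varphi(t)\,\varphi(s)
\end{equation}
for all reflections $s,t\in D$.

\begin{lemma}\label{dihedral}
If $W$ has rank at least $3$, then \eqref{conj} holds whenever $s$ and $t$ lie
in a common parabolic subgroup $D$ of rank two.
\end{lemma}

\begin{proof}
The groups $D$ and $\varphi(D)$ have the same number $m$ of reflections. If
$m\leq3$, then every bijection between them satisfies \eqref{conj}. So suppose
that $m\geq4$. Then $D$ is conjugate to the subgroup given by an edge of
$\Gamma$. Since $\Gamma$ is connected, $D$ lies in an irreducible parabolic
subgroup of rank three. Passing to this subgroup and its image, we may assume
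that $W$ and $W'$ are irreducible of rank three.

\smallskip\noindent
\emph{Infinite groups.} If $p,q,r$ are the three entries $m(s,t)$, $s\ne t$, of
the Coxeter matrix of $W$, put
\[
\delta=1-\frac1p-\frac1q-\frac1r\geq0,
\]
and define $\delta'$ similarly. The projectivized Tits cone is the Euclidean
plane if $\delta=0$. If $\delta>0$, it is the hyperbolic plane together with
the ideal vertices of the chambers, and each chamber has area $\pi\delta$
\cite[Sections 6.5--6.8]{Humphreys}. A vertex whose stabilizer has $m$
reflections lies on $m$ mirrors, at consecutive angles $\pi/m$.

Take any chamber of $W$. By Lemma~\ref{cone}, the images of its walls bound a
triangle $\Delta$ made of $k\geq1$ chambers of $W'$. The stabilizers of the
vertices of $\Delta$ have $p$, $q$, and $r$ reflections. So its angles are
$a\pi/p$, $b\pi/q$, $c\pi/r$ for positive integers $a,b,c$, where an angle with
denominator $\infty$ is zero. The Gauss--Bonnet formula gives
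\[
\delta'\;\leq\; k\delta'\;=\;1-\frac ap-\frac bq-\frac cr\;\leq\;\delta .
\]
The same argument for $\varphi^{-1}$ gives $\delta\leq\delta'$, so equality
holds throughout. Thus the angles of $\Delta$ are $\pi/p$, $\pi/q$, $\pi/r$.

Moreover, if one of $p,q,r$ is infinite, then $\delta>0$, because the triple
$(2,2,\infty)$ is reducible. In that case $k=1$. So in every case, the two
sides of $\Delta$ at each vertex bound a sector that is not cut by another
mirror through the vertex. Any two adjacent reflections of $D$ are walls of a
common chamber of $W$. Hence $\varphi$ preserves adjacency in $D$.

\smallskip\noindent
\emph{Finite groups.} The types $A_3$, $B_3$, $H_3$ have $6$, $9$, $15$
reflections, so $W$ and $W'$ have the same type. Type $A_3$ does not occur,
since $m\geq4$.

In type $B_3$, there are three parabolic subgroups of rank two with four
reflections. A mirror $x_i=0$ belongs to two of them, and a mirror
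$x_i=\pm x_j$ to only one. So $\varphi$ preserves these two kinds of mirrors.
They alternate around the $4$-cycle of $D$, so $\varphi$ preserves adjacency.

In type $H_3$, identify both groups with $\mathrm{Alt}_5\times\{\pm1\}$, and
the reflections with the double transpositions of five letters. The join of
two distinct reflections contains $2$, $3$, or $5$ reflections, and this number
is the order of their product. It is $2$ when they fix the same letter, and $3$
when they share a transposition.

So $\varphi$ permutes the five classes of reflections with a given fixed
letter. After composing with conjugation by an element of $S_5$, we may assume
that it preserves each class. The parabolic subgroups of rank two with three
reflections are given by the sets
\[
D_{ab}=\{(ab)(cd),\ (ab)(ce),\ (ab)(de)\}.
\]
Each is determined by the three classes that it meets, so $\varphi$ preserves
each of them. Since $D_{ab}\cap D_{cd}=\{(ab)(cd)\}$, it fixes every
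reflection. Thus the original $\varphi$ agrees on reflections with a group
automorphism, and \eqref{conj} follows.
\end{proof}

\subsection{The rigidity theorem}

We can now put the pieces together.

\begin{thmC}
Let $(W,S)$ and $(W',S')$ be Coxeter systems, with $W$ irreducible of rank at
least $3$. Every isomorphism $L(W)\to L(W')$ is induced by a unique group
isomorphism $\psi:W\to W'$. If $W$ is infinite, then $\psi(S)$ is conjugate to
$S'$, and $\Aut L(W)\cong W\rtimes\Aut(\Gamma)$.
\end{thmC}

\begin{proof}
Let $s,t\in S$ be distinct, with $m=m(s,t)$ finite. Define $r_0=s$, $r_1=t$,
and $r_{i+1}=r_ir_{i-1}r_i$. Then $r_i=(ts)^is$, so $r_m=r_0$. By
Lemma~\ref{dihedral}, the reflections $\varphi(r_i)$ satisfy the same
recursion. Hence $\varphi(r_i)=(\varphi(t)\varphi(s))^i\varphi(s)$, and
$(\varphi(t)\varphi(s))^m=1$. So the map $s\mapsto\varphi(s)$ on $S$ extends to
a homomorphism $\psi:W\to W'$.

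We claim that $\psi$ and $\varphi$ agree on $wSw^{-1}$ for every $w$, and we
use induction on $\ell(w)$. Suppose that the claim holds for $w$, and let
$r,s\in S$. Put $a=wrw^{-1}$ and $b=wsw^{-1}$. These lie in a common parabolic
subgroup of rank two, and $(wr)s(wr)^{-1}=aba$. By Lemma~\ref{dihedral},
\[
\varphi(aba)=\varphi(a)\varphi(b)\varphi(a)=\psi(aba),
\]
which is the claim for $wr$. Thus $\psi$ agrees with $\varphi$ on all
reflections.

The same construction for $\varphi^{-1}$ gives a homomorphism inverse to
$\psi$. A parabolic subgroup is generated by its reflections, so
$\psi(P)=\varphi(P)$ for all $P$, and $\psi$ is the only isomorphism with this
property.

Now let $W$ be infinite. Proposition~\ref{volume} shows that $\psi(S)$ is
conjugate to $S'$. Taking $W'=W$, we see that the natural map
$W\rtimes\Aut(\Gamma)\to\Aut L(W)$ is surjective. A pair $(w,\gamma)$ sends
$\B^+_1$ to $\B^+_w$, and these spheres are distinct for $w\neq1$ by
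Theorem~\ref{Theorem2}. So if the pair acts trivially, then $w=1$. In that case
$\gamma$ fixes each element of $S$, and the map is injective.
\end{proof}

\begin{remark}
None of the hypotheses can be dropped. In rank two, every permutation of the
reflections is an automorphism of $L(W)$. The same permutations act on any
product with a dihedral factor. In the finite type $H_3$, conjugation by an odd
element of $S_5$ preserves $L(W)$, but it is not an inner automorphism, and the
diagram has no symmetry.
\end{remark}

\section{Finite parabolic flats, and Artin groups}\label{Remarks}

A second candidate for the lattice of flats of an infinite group is considered
in \cite[Section 5]{ARW}: the poset of \emph{finite} parabolic subgroups, which
index the blow-ups of \cite{CD}. We show that Theorems~\ref{Theorem2} and
\ref{Theorem3} both fail for this choice, and then give an application to
Artin groups.

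Let $\B^{\mathrm{fin}}(W)$ be the order complex of the nontrivial finite
parabolic subgroups. The \emph{nerve} $K$ of $(W,S)$ is the simplicial complex
of subsets $J\subseteq S$ with $W_J$ finite.

\begin{proposition}
For every Coxeter system and every $i$, we have
\[
\widetilde H_i(\B^{\mathrm{fin}}(W);\Z)\cong\bigoplus_{w\in W}\widetilde H_i(K;\Z).
\]
\end{proposition}

\begin{proof}
The Davis complex $X$ is the order complex of the cosets $wW_J$ with $W_J$
finite. It is contractible, as is the fixed set of each finite subgroup
\cite[Section 12.3]{Davis}. Let $X^\circ$ be the subcomplex on the cosets with
$J\neq\emptyset$. As in Proposition~\ref{skeleton}, the stabilizer map is a
homotopy equivalence $X^\circ\to\B^{\mathrm{fin}}(W)$. The complex $X$ is
obtained from $X^\circ$ by attaching, for each $w\in W$, a cone on a copy of
$K$. The long exact sequence of the pair now gives the result.
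\end{proof}

So the homology of $\B^{\mathrm{fin}}(W)$ can be spread over many degrees. The
next example, a diagram twist in the sense of \cite{BMMN}, shows that the
finite parabolic subgroups do not determine $\Gamma$.

\begin{example}
Let $S=\{a,b,c,d\}$, with $m(a,b)=m(b,c)=m(c,d)=3$ and all other labels
$\infty$. Put $d'=(bcb)\,d\,(bcb)$. Then $S'=\{a,b,c,d'\}$ is another Coxeter
generating set, with $m(a,b)=m(b,c)=m(b,d')=3$ and all other labels $\infty$.
The subgroup $\langle b,d'\rangle$ is conjugate to $\langle c,d\rangle$, so $S$
and $S'$ have the same finite parabolic subgroups. But the edges labelled $3$
form a path for $S$ and a star for $S'$.
\end{example}

Let $A(\Gamma)$ be the Artin group of $\Gamma$, with generators $\sigma_s$. Its
parabolic subgroups are the conjugates of the subgroups generated by subsets of
these generators.

\begin{corollary}
Let $\Gamma$ be a connected diagram of infinite type. If an isomorphism
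$A(\Gamma)\to A(\Gamma')$ maps the set of parabolic subgroups onto the set of
parabolic subgroups, then $\Gamma$ and $\Gamma'$ are isomorphic as labelled
graphs.
\end{corollary}

\begin{proof}
A parabolic subgroup on two or more generators has a noncyclic Coxeter group
as a quotient. So the infinite cyclic parabolic subgroups are exactly the
conjugates of the groups $\langle\sigma_s\rangle$. Hence the isomorphism and
its inverse send each generator to a conjugate of a generator or of its
inverse. The isomorphism therefore descends to the quotients $W\to W'$ by the
squares of the generators. The parabolic subgroups of these quotients are the
images of those of the Artin groups, so Proposition~\ref{volume} applies.
\end{proof}

\begin{remark}
We leave two questions open. First, Theorem~\ref{Theorem3} uses the ranks of
the vertices of $\B(W)$. For infinite $W$, we do not know whether the coarse
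subdivision, as an abstract simplicial complex, already determines $(W,S)$.
Second, the parabolic subgroups of any Artin group are now known to be closed
under intersection \cite{OpenAI}, so they form a lattice. We have not proved
the analogues of Theorems~\ref{Theorem2} and \ref{Theorem3} for that lattice.
\end{remark}

\end{document}
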